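\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TN}{\mathrm{TN}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\PF}{\mathrm{PF}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Transforms of finite order and finite support]%
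{Transforms of P\'olya frequency functions and sequences:
finite order and finite support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belton, Guillot, Khare and Putinar proved that only constant and linear
functions preserve total non-negativity under composition. We show that
this rigidity is already forced by the $4\times4$ Toeplitz matrices
sampled from even, totally positive P\'olya frequency functions. This
classifies the transforms from order $p$ to order $q$ of P\'olya
frequency functions and sequences, whenever $3\le q\le p\le\infty$.
For finitely supported sequences the rigidity fails. Every preserver is
a multiple of a power, and all sufficiently large real powers are
preservers: there is an absolute constant $\alpha_0$ such that raising
the coefficients of a polynomial with only negative zeros to any power
$\alpha\ge\alpha_0$ keeps the zeros real, whatever the degree. Finally,
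we extend Whitney's density theorem to kernels of infinite order.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Total positivity}

Let $X$ and $Y$ be totally ordered sets. A kernel $K:X\times Y\to\R$ is
$\TN_p$ if its minors of size at most $p$ are non-negative, and $\TP_p$
if they are positive. When $p=\infty$ we drop the index and call $K$
\emph{totally non-negative} or \emph{totally positive}. A real sequence
$(a_k)_{k\in\Z}$ is a \emph{P\'olya frequency sequence of order $p$}, or
$\PF_p$ sequence, if the Toeplitz kernel $a_{i-j}$ is $\TN_p$. A
\emph{$\PF_p$ function} is an integrable function $\Lambda$ on $\R$,
non-zero at two or more points, such that $\Lambda(x-y)$ is $\TN_p$. We
say that $\Lambda$ is $\TP$ if this kernel is.

Which functions $F$ preserve these classes under composition? The main
theorem of Belton, Guillot, Khare and Putinar \cite[Theorem~1.1]{BGKP}
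says that, if $p\ge4$ and $X$ and $Y$ each have at least four points,
then only constants and dilations preserve the $\TN_p$ kernels. The same
authors proved similar results for $\PF$ functions, $\PF$ sequences, and
$\TP$ kernels on infinite domains
\cite[Theorems~1.4, 1.6 and~1.8]{BGKP}, but only at infinite order.
Their last step shows that a certain Laplace transform is not the
reciprocal of an entire function, and this does not bound the size of a
negative minor. Damase and Khare \cite{DK} treated general and symmetric
kernels in several variables, allowing different orders for the source
and the target. They exclude the case of $\TP$ kernels on infinite
domains with a target of finite order at least~$4$.

Finite support leads to a different problem. A finitely supported
non-negative sequence is $\PF$ exactly when its generating polynomial is
real-rooted, and \cite[Question~12.1]{BGKP} asks for the preservers of
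this class. Positive integer powers are preservers, by Mal\'o's theorem
\cite{Malo}. Fisk \cite{Fisk} asked about all real powers $\alpha\ge1$.
Wang and Zhang \cite{WZ} found a counterexample of degree four, and
showed that in each degree all powers beyond a threshold
\emph{depending on the degree} preserve real-rootedness. Recently,
Kabluchko and Marynych \cite[Theorem~1.1]{KM} settled the case of
$(1+z)^n$: for $\alpha>0$, the polynomials $\sum_k\binom nk^\alpha z^k$
are all real-rooted if and only if $\alpha\in\{1\}\cup[2,\infty)$. To
our knowledge, no non-integer power was known to be a preserver in all
degrees.

\subsection{Main results}

A \emph{window} of a function $f:\R\to\R$ is a Toeplitz matrix
$(f(s+(i-j)h))_{i,j=1}^d$, where $s\in\R$ and $h>0$. We write $F[A]$ for
the result of applying $F$ to each entry of a matrix $A$.

\begin{theorem}\label{Tmain}
Let $F:(0,\infty)\to\R$ and let $d\ge3$ be an integer. The following are
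equivalent.
\begin{enumerate}
\item $F[W]$ is $\TN$ for every $d\times d$ window $W$ of every even
$\TP$ P\'olya frequency function.
\item $F\circ K$ is $\TN_d$ for every $\TN_d$ kernel $K$ with positive
values.
\item $F(x)=cx^\alpha$ with $c\ge0$, where $\alpha\in\{0\}\cup[1,\infty)$
if $d=3$, and $\alpha\in\{0,1\}$ if $d\ge4$.
\end{enumerate}
\end{theorem}

Thus the test kernels may be taken to be symmetric, Toeplitz and totally
positive of infinite order, while only $4\times4$ matrices need be
examined in the image. The number four cannot be lowered. Two
consequences follow.

\begin{corollary}\label{Corders}
Let $3\le q\le p\le\infty$ and let $F:[0,\infty)\to\R$ be non-constant.
The following are equivalent.
\begin{enumerate}
\item $F$ maps $\PF_p$ sequences to $\PF_q$ sequences.
\item $F$ maps $\PF_p$ functions to $\PF_q$ functions.
\item $F(x)=cx^\alpha$ with $c>0$, where $\alpha\ge1$ if $q=3$, and
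$\alpha=1$ if $q\ge4$.
\end{enumerate}
If $q$ is finite, these hold if and only if $F$ preserves the $\TN$
Toeplitz matrices of size $q\times q$.
\end{corollary}

\begin{corollary}\label{Ckernels}
Suppose $X$ and $Y$ each have at least four points and $X\times Y$
carries a $\TP$ kernel. A function $F:(0,\infty)\to\R$ maps all $\TP$
kernels on $X\times Y$ to $\TN_4$ kernels if and only if $F(x)=c$ or
$F(x)=cx$, with $c\ge0$. If $X=Y$ has at least eight points, it suffices
to test symmetric kernels.
\end{corollary}

These results strengthen Theorems~1.1, 1.4, 1.6 and~1.8 of \cite{BGKP},
and Corollary~\ref{Ckernels} settles, in one variable, the case excluded
in \cite{DK}.

The conclusion changes when the support is finite. Let $\cS$ be the set
of $\alpha>0$ such that $\sum_ka_k^\alpha z^k$ is real-rooted whenever
$\sum_ka_kz^k$ is a real-rooted polynomial with non-negative
coefficients.

\begin{theorem}\label{Tfinite}\hfill
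\begin{enumerate}
\item A non-zero function $F:[0,\infty)\to\R$ preserves the class of
finitely supported $\PF$ sequences if and only if $F(x)=cx^\alpha$, with
$c>0$ and $\alpha\in\cS$.
\item There is an absolute constant $\alpha_0$ such that
\[
\N\cup[\alpha_0,\infty)\subseteq\cS\subseteq\{1\}\cup[2,\infty).
\]
\end{enumerate}
\end{theorem}

The new assertion in (2) is that $[\alpha_0,\infty)\subseteq\cS$; the
other inclusions come from \cite{Malo} and \cite{KM}. In particular, the
optimal thresholds in the theorem of Wang and Zhang are bounded. We
expect that $\alpha_0=2$ is admissible, but have not proved this. The
non-integer exponents between $2$ and $\alpha_0$ remain undecided.

Our last result removes the hypotheses of finite order and boundedness
from the density theorem \cite[Theorem~1.2]{BGKP} for $\TN$ kernels, and
answers \cite[Question~12.3]{BGKP}. The companion question for $\PF$
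sequences was answered by Salazar \cite{Salazar}.

\begin{theorem}\label{Tdense}
Let $X,Y\subseteq\R$ be non-empty and let $K:X\times Y\to\R$ be $\TN$.
There are $\TP$ kernels $K_n$ on $X\times Y$ such that
$K_n(x_n,y_n)\to K(x,y)$ whenever $(x_n,y_n)\to(x,y)$ in $X\times Y$ and
$K$ is continuous at $(x,y)$.
\end{theorem}

\subsection{Contents}

Section~\ref{Sprelim} collects the results we quote.
Theorem~\ref{Tmain} and its corollaries are proved in
Section~\ref{Sorder}. The two parts of Theorem~\ref{Tfinite} occupy
Sections~\ref{Ssupport} and~\ref{Spowers}, and Theorem~\ref{Tdense} is
proved in Section~\ref{Sdense}. We end with an open question and a list
of test families.

\section{Preliminaries}\label{Sprelim}

We use the following known facts.

\begin{enumerate}
\item[(P1)] The bilateral Laplace transform of a $\PF$ function equals
$1/\Psi$ in a strip about the imaginary axis, where
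$\Psi(s)=Ce^{-\gamma s^2+\delta s}\prod_j(1+\delta_js)e^{-\delta_js}$
with $C>0$, $\gamma\ge0$, $\delta,\delta_j\in\R$ and
$0<\gamma+\sum_j\delta_j^2<\infty$. The $\PF$ functions include
$e^{-x^2}$, $e^{-a|x|}$ for $a>0$, and $e^{-x}\mathbf{1}_{x\ge0}$, and
are closed under convolution. Every $\PF_2$ function is log-concave, so
bounded. See \cite{Sch}.
\item[(P2)] A Gaussian is $\TP$, as is its convolution with any $\PF$
function \cite{SW}; see also \cite[Section~8.2]{BGKP}. Hence a continuous
even $\PF$ function is a pointwise limit of even $\TP$ ones.
\item[(P3)] A non-zero, finitely supported, non-negative sequence is
$\PF$ if and only if its generating Laurent polynomial has only real
zeros \cite{ASW}.
\item[(P4)] If $\alpha\ge1$, then $x^\alpha$ preserves the $\TN$ matrices
of size $3\times3$ \cite{JW}; see also \cite[Theorem~5.2]{FJS}.
\item[(P5)] The $\TP$ matrices of any given size are dense in the $\TN$
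matrices of that size \cite{Whitney}.
\end{enumerate}

For a sequence $a$, let $D_k(a):=a_k^2-a_{k-1}a_{k+1}$. The
Desnanot--Jacobi identity gives
$a_k\det(a_{k+i-j})_{i,j=1}^3=D_k(a)^2-D_{k-1}(a)D_{k+1}(a)$. Hence, if
this $3\times3$ matrix is $\TN$, then
\begin{equation}\label{EDJ}
D_k(a)^2\ge D_{k-1}(a)D_{k+1}(a).
\end{equation}
In particular,
\begin{equation}\label{Eflat}
(a_{-2},\dots,a_2)=(\gamma',\gamma,\gamma,\gamma,\gamma')\text{ with }
0\le\gamma'<\gamma\quad\implies\quad\det(a_{i-j})_{i,j=1}^3<0.
\end{equation}

We do not assume that $F$ is continuous. As in \cite{BGKP}, we work
instead with the right limit $F^+(x):=\lim_{y\to x^+}F(y)$ of a
non-decreasing function. If $F^+$ is continuous on $(0,\infty)$, then
$F=F^+$ there.

\begin{lemma}\label{Llimit}
Let $F:(0,\infty)\to\R$ be non-decreasing, and let $A_n\to A$ be matrices
with positive entries. If $F[tA_n]$ is $\TN$ for all $n$ and all $t>0$,
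then $F^+[tA]$ is $\TN$ for all $t>0$.
\end{lemma}

\begin{proof}
For all but countably many $t$, the function $F$ is continuous at each
entry of $tA$, so $F^+[tA]=\lim_nF[tA_n]$ is $\TN$. The other values of
$t$ are limits from the right of these, and $F^+$ is right continuous.
\end{proof}

\section{Transforms of finite order}\label{Sorder}

Two test functions are used to prove Theorem~\ref{Tmain}. The corner of
$e^{-|x|}$ forces $F$ to be a power, and the tail of a sum of three
exponentials determines the exponent.

\begin{proposition}\label{Pcorner}
Let $G:\R\to[0,\infty)$ be non-decreasing. If, for every $u\in\R$, all
$3\times3$ windows of $x\mapsto G(u-|x|)$ are $\TN$, then
$G(u)=ce^{\alpha u}$ for some $c\ge0$ and $\alpha\ge0$.
\end{proposition}

\begin{proof}
We may assume $G\not\equiv0$. The windows which avoid the corner give
\[
\delta_h(v):=G(v)^2-G(v-h)G(v+h)\ge0\qquad(v\in\R,\ h>0).
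\]
Let $u_0:=\inf\{u:G(u)>0\}\ge-\infty$. On $(u_0,\infty)$, the function
$\ell:=\log G$ is non-decreasing and mid-concave, so continuous and
concave. There is therefore $u_1\in[u_0,\infty]$ such that $\ell$ is
strictly increasing on $(u_0,u_1)$ and constant on $(u_1,\infty)$.

Step 1: $\ell$ is affine on $(u_0,u_1)$. Sampling $G(v+h-|x|)$ at
$x=-h,0,h,2h,3h$ gives the values
$G(v),G(v+h),G(v),G(v-h),G(v-2h)$. By \eqref{EDJ},
\begin{equation}\label{Ecorner}
\delta_h(v)^2\ge\bigl(G(v+h)^2-G(v)^2\bigr)\,\delta_h(v-h).
\end{equation}
Fix $v$ and $r>0$ with $[v-r,v+3r]\subset(u_0,u_1)$. For $0<h<r$, let
$N:=\lfloor r/h\rfloor$ and $v_j:=v+jh$, where $0\le j\le2N$. By
concavity, there is $c_1>0$, independent of $h$ and $j$, with
$G(v_j+h)^2-G(v_j)^2\ge c_1h$. If $x_j:=\delta_h(v_j)/(c_1h)$, then
\eqref{Ecorner} gives $x_{j-1}\le x_j^2$. Moreover,
\[
\delta_h(v_j)\le G(v+3r)^2\bigl(2\ell(v_j)-\ell(v_j-h)-\ell(v_j+h)\bigr),
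\]
and the sum of the last factor over $1\le j\le2N$ telescopes to at most
$\ell(v+h)-\ell(v)=O(h)$. Thus $\sum_{j=1}^{2N}x_j$ is bounded as
$h\to0$. For small $h$ there is therefore some $j>N$ with $x_j\le1/2$,
and then $x_0\le2^{-2^N}$. It follows that
\[
\ell(v+h)+\ell(v-h)-2\ell(v)=\log\bigl(1-\delta_h(v)/G(v)^2\bigr)=o(h^2).
\]
By a classical theorem of Schwarz, a continuous function whose second
symmetric derivative vanishes throughout an interval is affine there.

Step 2: $\ell$ is affine on $\R$. If $u_0<u_1<\infty$, then the values of
$G(u_1+h-|x|)$ at $x=0,\pm h,\pm2h$ contradict \eqref{Eflat}. Hence
$\ell$ is affine on $(u_0,\infty)$. If $u_0$ is finite, then, as $h\to0$,
the values of $G(u_0+\frac32h-|x|)$ at the same five points tend to
$(0,\gamma,\gamma,\gamma,0)$ with $\gamma>0$. This also contradicts
\eqref{Eflat}.
\end{proof}

Sums of three exponentials were used as test functions in
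\cite[Section~10]{BGKP}, through their Laplace transforms. We look at
their tails instead, which is what bounds the order.

\begin{lemma}\label{Ltail}
The function $M(x):=81e^{-|x|}-35e^{-3|x|}+4e^{-6|x|}$ is a positive,
continuous, even $\PF$ function. For all large $s$, the determinant of
$(M(s+i-j)^\alpha)_{i,j=1}^d$ is negative if $d=3$ and $0<\alpha<1$, and
also if $d=4$ and $\alpha>1$.
\end{lemma}

\begin{proof}
By partial fractions, $M$ is a positive multiple of
$e^{-|x|}*e^{-3|x|}*e^{-6|x|}$, so (P1) gives the first claim. Let
$A=35/81$ and $B=4/81$. For large $x$, we have the convergent expansion
\[
M(x)^\alpha=81^\alpha e^{-\alpha x}
\Bigl(1-\alpha Ae^{-2x}+\binom\alpha2A^2e^{-4x}+\alpha Be^{-5x}
+\cdots\Bigr)=\sum_{l\ge1}\gamma_le^{-\beta_lx},
\]
where $\beta_1<\beta_2<\cdots$ and each $\gamma_l\ne0$. By the
Cauchy--Binet formula, the determinant equals
\[
\sum_{l_1<\dots<l_d}\gamma_{l_1}\cdots\gamma_{l_d}\,
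e^{-s(\beta_{l_1}+\dots+\beta_{l_d})}
\det(e^{-i\beta_{l_r}})_{i,r=1}^d\det(e^{j\beta_{l_r}})_{j,r=1}^d.
\]
The term with $l_r=r$ dominates as $s\to\infty$. Its two Vandermonde
determinants have signs $(-1)^{d(d-1)/2}$ and $+1$. If $0<\alpha<1$, then
$\gamma_1,\gamma_2,\gamma_3$ have signs $+,-,-$. If $\alpha>1$, then
$\gamma_1,\dots,\gamma_4$ have signs $+,-,+,+$. In each case the dominant
term is negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
That $(3)\implies(2)$ follows from (P4), and $(2)\implies(1)$ is clear.
Suppose (1) holds. The windows of $te^{-x^2}$ with $s=0$ show that
$F\ge0$ and $F(t)^2\ge F(te^{-h^2})^2$, so $F$ is non-decreasing. By (P2)
and Lemma~\ref{Llimit}, the matrix $F^+[tW]$ is $\TN$ whenever $t>0$ and
$W$ is a window of $e^{-|x|}$ or of $M$ with size at most $d$.
Proposition~\ref{Pcorner}, applied to $G(u)=F^+(e^u)$, gives
$F(x)=F^+(x)=cx^\alpha$ with $c,\alpha\ge0$. If $c>0$, then
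Lemma~\ref{Ltail} restricts $\alpha$ as claimed.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Corders}]
By (P4), condition (3) implies the others; integrability in (2) holds
because $\PF_2$ functions are bounded. Conversely, every window of a
$\PF$ function is a section of a $\PF$ sequence. So each of the other
conditions implies, by Theorem~\ref{Tmain} with $d=\min\{q,4\}$, that
$F(x)=cx^\alpha$ on $(0,\infty)$ with $c$ and $\alpha$ as in that
theorem.

If (2) holds, then $c>0$ and $\alpha>0$, because $F(e^{-x^2})$ is
non-zero and integrable, and $F(0)=0$, because
$F(e^{-x}\mathbf{1}_{x\ge0})$ is integrable. In the other two cases, the
$\PF$ sequence $(\dots,0,t,0,\dots)$ gives $0\le F(0)\le F(t)$ for all
$t>0$. If $F$ were constant on $(0,\infty)$, then the $\PF$ sequence
$(\dots,0,1,2,1,0,\dots)$ and \eqref{Eflat} would make it constant on
$[0,\infty)$. Hence $c>0$ and $\alpha>0$, and letting $t\to0$ gives
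$F(0)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Ckernels}]
Sufficiency is clear. Since $X\times Y$ carries a $\TP$ kernel, both sets
embed in $\R$ as ordered sets \cite[Lemma~4.5]{BGKP}. Given $s\in\R$ and
$h>0$, there are therefore strictly increasing maps $\varphi:X\to\R$ and
$\psi:Y\to\R$ whose ranges contain $s+h,\dots,s+4h$ and $h,\dots,4h$,
respectively. If $\Lambda$ is an even $\TP$ P\'olya frequency function,
then $\Lambda(\varphi(x)-\psi(y))$ is a $\TP$ kernel containing the
corresponding window of $\Lambda$, and Theorem~\ref{Tmain} applies. If
$X=Y$ has at least eight points, we may take $\varphi=\psi$, which makes
the kernel symmetric.
\end{proof}

\begin{remark}
Order three is needed to force a power. The $\PF_2$ sequences are the
non-negative log-concave sequences without internal zeros. They are
preserved by every non-decreasing $F:[0,\infty)\to[0,\infty)$ with
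$F(\sqrt{xy})^2\ge F(x)F(y)$, for example by $\min\{x,1\}$.
\end{remark}

\section{Finite support. I. Preservers are powers}\label{Ssupport}

The test functions of Section~\ref{Sorder} are not available here. We
use instead the fact that Gaussians are the only $\PF$ functions with
entire Laplace transform.

\begin{proof}[Proof of Theorem~\ref{Tfinite}(1)]
By (P3), the function $cx^\alpha$, with $c,\alpha>0$, is a preserver if
and only if $\alpha\in\cS$. Now let $F$ be any non-zero preserver.
Clearly $F\ge0$ and $F(0)=0$.

For $n\ge0$ and $b\ge2$, the polynomial $(1+z)^{2n}(1+bz+z^2)$ is
real-rooted and palindromic. The ratio of a coefficient adjacent to the
central one to the central one equals $(n+1)/(n+2)$ when $b=2$, and tends
to $n/(n+1)$ as $b\to\infty$. So, whenever $0<t'<t$, the numbers
$t',t,t'$ are consecutive terms of a finitely supported $\PF$ sequence.
Thus $F(t)^2\ge F(t')^2$, and $F$ is non-decreasing. Let
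$G(u):=F^+(e^u)$. This function is not constant, for otherwise
$F=c\mathbf{1}_{x>0}$ with $c>0$, and the sequence $(1,2,1)$ contradicts
\eqref{Eflat}.

For $\rho>0$, the sequence $\rho^k\binom{2n}{n+k}/\binom{2n}{n}$ is $\PF$
and finitely supported. As $n\to\infty$, it tends to $\rho^k$ for fixed
$k$, and to $e^{-x^2}$ if $\rho=1$ and $k/\sqrt n\to x$. By
Lemma~\ref{Llimit}, the first limit gives $G(v)^2\ge G(v-h)G(v+h)$, and
the second shows that $\Lambda_u(x):=G(u-x^2)$ has a $\TN$ Toeplitz
kernel for every $u\in\R$.

Choose $v$ and $h>0$ with $G(v)<G(v+h)$. By induction,
$G(v-jh)\le(G(v)/G(v+h))^jG(v)$ for all $j\in\N$. Hence
$\Lambda_u(x)=O(e^{-\kappa x^2})$ for some $\kappa>0$. For all large $u$,
then, $\Lambda_u$ is an even $\PF$ function whose Laplace transform is
entire. The function $\Psi$ in (P1) can have no zeros, so $\Lambda_u$ is
almost everywhere equal to a centred Gaussian. Since $G$ is monotone, it
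has the form $ce^{\alpha v}$ for all $v<u$, with $c,\alpha>0$. As $u$ is
arbitrarily large, $F(x)=F^+(x)=cx^\alpha$.
\end{proof}

\section{Finite support. II. Large powers are preservers}\label{Spowers}

The following result completes the proof of Theorem~\ref{Tfinite}.

\begin{theorem}\label{Tpowers}
There is an absolute constant $\alpha_0$ with the following property. If
$f(z)=\sum_{k=0}^na_kz^k$ has positive coefficients and only real zeros,
and $\alpha\ge\alpha_0$, then $f_\alpha(z):=\sum_{k=0}^na_k^\alpha z^k$
has $n$ simple negative zeros.
\end{theorem}

We vary the exponent and show that two zeros cannot collide. This
strategy is that of Kabluchko and Marynych \cite{KM}. They exclude
collisions by an energy inequality which relies on the recurrence
satisfied by their coefficients. We have no such recurrence, and use a
probabilistic description instead.

\begin{definition}
A \emph{Bernoulli law} is a sequence $b=(b_k)_{k\in\Z}$ such that
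$\sum_kb_kz^k=\prod_{i=1}^n(q_i+p_iz)$, where $n\ge1$, $0<p_i<1$ and
$q_i=1-p_i$. Its mean is $\mu=\sum_ip_i$ and its variance is
$\sigma^2=\sum_ip_iq_i$.
\end{definition}

\begin{proposition}\label{Pdouble}
There is an absolute constant $\alpha_0$ such that, for every
$\alpha\ge\alpha_0$, no Bernoulli law satisfies
\begin{equation}\label{Edouble}
\sum_k(-1)^kb_k^\alpha=\sum_k(-1)^kk\,b_k^\alpha=0.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{Tpowers}]
Let $n\ge1$. For $r>0$, the sequence $b_k=a_kr^k/f(r)$ is a Bernoulli
law, and \eqref{Edouble} says that $-r^\alpha$ is a multiple zero of
$f_\alpha$. So $f_\alpha$ has no multiple negative zero when
$\alpha\ge\alpha_0$. The set of $\alpha\in[\alpha_0,\infty)$ for which
$f_\alpha$ has $n$ simple negative zeros is therefore both open and
closed in $[\alpha_0,\infty)$.

It is also non-empty. By Newton's inequalities, $(a_k)$ is strictly
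log-concave, so there are $0<r_0<\dots<r_n$ with $a_kr_k^k>a_jr_k^j$
whenever $j\ne k$. For large $\alpha$, the sign of
$f_\alpha(-r_k^\alpha)$ is then $(-1)^k$ for each $k$.
\end{proof}

The proof of Proposition~\ref{Pdouble} has two cases. If
$\sigma^2\le\alpha/10$, a few terms dominate the sums in
\eqref{Edouble}. Otherwise there is cancellation, and the sums are
governed by a complex saddle point.

\subsection{Small variance}

\begin{lemma}\label{Lturan}
If $b$ is a Bernoulli law, then
$D_k(b)\ge b_k\min\{b_{k-1},b_{k+1}\}/(4\sigma^2)$ for all $k$.
\end{lemma}

\begin{proof}
Let $c^i$ be the sequence obtained by omitting the $i$th factor from the
generating polynomial, so that $b_k=q_ic^i_k+p_ic^i_{k-1}$.
Differentiating that polynomial gives the standard identity
$(k-\mu)b_k=\sum_ip_iq_i(c^i_{k-1}-c^i_k)$. Hence
\[
b_kb_{k+1}=\sum_ip_iq_i\bigl(b_k(c^i_k-c^i_{k+1})
-b_{k+1}(c^i_{k-1}-c^i_k)\bigr)=\sum_ip_iq_iD_k(c^i).
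\]
On the other hand,
\[
D_k(b)=q_i^2D_k(c^i)+p_i^2D_{k-1}(c^i)
+p_iq_i(c^i_kc^i_{k-1}-c^i_{k+1}c^i_{k-2}),
\]
and all three terms are non-negative, because $c^i$ is $\PF$. Since
$\max\{p_i,q_i\}\ge1/2$, it follows that
$D_k(c^i)\le4\max\{D_k(b),D_{k+1}(b)\}$. Thus
\[
\max\{D_k(b),D_{k+1}(b)\}\ge b_kb_{k+1}/(4\sigma^2)\qquad(k\in\Z).
\]
If $D_k(b)$ were less than the claimed bound, then both $D_{k-1}(b)$ and
$D_{k+1}(b)$ would be at least that bound, contrary to \eqref{EDJ}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pdouble} when
$\sigma^2\le\alpha/10$]
Suppose that $\alpha\ge20$ and \eqref{Edouble} holds. Let $b_m$ be a
largest term and let $B_j:=(b_{m+j}/b_m)^\alpha$. Reversing $b$ if
necessary, we assume $B_1\ge B_{-1}$. Since $B$ is unimodal, the first
equation in \eqref{Edouble} gives $1=B_0\le B_1+B_{-1}$. Hence
$B_1\ge1/2$ and $b_{m+1}\ge\frac9{10}b_m$. For $k=m$ and $k=m+1$,
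Lemma~\ref{Lturan} now gives
\[
b_k^2\ge\Bigl(1+\frac9{40\sigma^2}\Bigr)b_{k-1}b_{k+1}
\ge\Bigl(1+\frac9{4\alpha}\Bigr)b_{k-1}b_{k+1}.
\]
As $(1+9/(4\alpha))^\alpha\ge8$, we obtain $B_{-1}B_1\le1/8$ and
$B_2\le B_1^2/8$. By log-concavity, $B_{-j}\le4^{-j}$ and
$B_{j+1}\le8^{-j}$ for all $j\ge1$. But \eqref{Edouble} implies
$\sum_j(-1)^j(1-j)B_j=0$, so
\[
1\le\sum_{j\ge1}(j+1)4^{-j}+\sum_{j\ge1}j\,8^{-j}=\frac79+\frac8{49}<1,
\]
a contradiction.
\end{proof}

\subsection{Holomorphic interpolation}

The next lemma is a form of the local central limit theorem, obtained by
the saddle-point method. What matters is that it holds in a complex disc
with radius of order $\sigma^2$.

\begin{lemma}\label{Linterp}
There are absolute constants $\delta,\sigma_0,C>0$ with the following
property. For each Bernoulli law with $\sigma\ge\sigma_0$, there is a
holomorphic function $g$ on the disc $|s-\mu|<\delta\sigma^2$, real on
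the real axis, such that $b_k=e^{g(k)}$ for each integer $k$ in the disc
and
\[
|g'(\mu)|\le\frac C{\sigma^2},\qquad
|\sigma^2g''(s)+1|\le\frac{C(1+|s-\mu|)}{\sigma^2}.
\]
\end{lemma}

\begin{proof}
Let $\Phi(w):=\prod_i(q_i+p_ie^w)$ and
\[
A(s):=\frac1{2\pi i}\int_{-i\pi}^{i\pi}\Phi(w)e^{-sw}\,\rd w.
\]
This function is entire and real on $\R$, and $A(k)=b_k$ for $k\in\Z$.

Step 1: the saddle point. Let $\psi:=\log\Phi$ on $|\Im w|<\pi$, with
$\psi(0)=0$. Then $\psi'(0)=\mu$ and $\psi''=\sum_j\tau_j$, where
$\tau_j(w):=p_jq_je^w/(q_j+p_je^w)^2$. The quotient
$\tau_j'/\tau_j=(q_j-p_je^w)/(q_j+p_je^w)$ has modulus at most $1$ when
$\Re e^w\ge0$. So, for $|w|\le1$, we have
$|\tau_j(w)/\tau_j(0)-1|\le e^{|w|}-1\le2|w|$, and therefore
\begin{equation}\label{Epsi}
\begin{gathered}
|\psi''(w)-\sigma^2|\le2\sigma^2|w|,\\
|\psi'(w)-\mu-\sigma^2w|\le\sigma^2|w|^2,\qquad
|\psi(w)-\mu w|\le\sigma^2|w|^2.
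\end{gathered}
\end{equation}
Let $c:=\frac34(1-\cos\frac1{20})$ and fix $\rho\in(0,1/80]$ with
$4\rho+10\rho^2\le c/2$. Suppose $|s-\mu|<\rho\sigma^2$. By Rouch\'e's
theorem, $\psi'(w)=s$ has exactly one solution $w_s$ with $|w_s|<2\rho$.
It depends holomorphically on $s$, is real for real $s$, and satisfies
$|w_s|\le2|s-\mu|/\sigma^2$. The function $g_0(s):=\psi(w_s)-sw_s$
satisfies
\[
|g_0(s)|\le6\rho^2\sigma^2,\qquad g_0'(s)=-w_s,\qquad
g_0''(s)=-1/\psi''(w_s).
\]

Step 2: estimating $A$. Deform the path of integration to the polygon
with vertices $-i\pi$, $\Re w_s-i\pi$, $\Re w_s+i\pi$ and $i\pi$. On the
segment $w=w_s+i\theta$, $|\theta|\le1/10$, we have $|w|\le1/8$, so
\eqref{Epsi} gives
\[
\psi(w)-sw=g_0(s)-\tfrac12\sigma^2\theta^2(1+\eps),\qquad|\eps|\le1/4.
\]
We use the elementary inequality
\begin{equation}\label{Eexp}
|e^{-x(1+\eps)}-e^{-x}|\le e^{-x(1-\eta)}-e^{-x}
\qquad(x\ge0,\ |\eps|\le\eta).
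\end{equation}
It shows that this segment contributes
$e^{g_0(s)}(2\pi\sigma^2)^{-1/2}(1+E_1)$ to $A(s)$, where
$|E_1|\le\sqrt{4/3}-1+O(e^{-\sigma^2/200})$.

On the rest of the path, $w=u+i\theta$ with $|u|\le2\rho$ and
$1/20\le|\theta|\le\pi$. There,
\[
|\Phi(w)|^2=\Phi(u)^2\prod_j\bigl(1-2\tau_j(u)(1-\cos\theta)\bigr)
\le\exp\bigl(2\psi(u)-2c\sigma^2\bigr).
\]
Since $|w|\le4$, it follows that
\[
|\Phi(w)e^{-sw}|\le\exp\bigl((4\rho^2+4\rho-c)\sigma^2\bigr)
\le e^{-c\sigma^2/2}|e^{g_0(s)}|.
\]
Thus, if $\sigma_0$ is large enough, then
$A=e^{g_0}(2\pi\sigma^2)^{-1/2}(1+E)$ on the disc
$|s-\mu|<\rho\sigma^2$, where $E$ is holomorphic, real on the real axis,
and bounded by $1/2$.

Step 3: conclusion. Let $\delta:=\rho/2$ and
$g:=g_0-\frac12\log(2\pi\sigma^2)+\log(1+E)$. By Cauchy's estimates, the
first two derivatives of $\log(1+E)$ are $O(\sigma^{-2})$ and
$O(\sigma^{-4})$ when $|s-\mu|<\delta\sigma^2$. Finally, $g_0'(\mu)=0$
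and $\sigma^2g_0''(s)+1=O(|w_s|)$, by \eqref{Epsi}.
\end{proof}

\subsection{Large variance}

\begin{proof}[Proof of Proposition~\ref{Pdouble} when
$\sigma^2>\alpha/10$]
Let $v:=\sigma^2/\alpha>1/10$. We first choose a large absolute constant
$R\ge10C+50$, and then take $\alpha$ large in terms of $R$. All
estimates are uniform in $v$ and $b$. For large $\alpha$,
Lemma~\ref{Linterp} applies, and its disc contains
$\Omega:=\{s:|s-\mu|\le2Rv\}$. The function $H(s):=\alpha g(s)+i\pi s$
satisfies
\begin{equation}\label{EH}
|vH''(s)+1|\le\eta:=C(10+2R)/\alpha\qquad(s\in\Omega).
\end{equation}
We assume that $2R\eta<1/10$.

Step 1: the saddle point. Let $s_0:=\mu+\sigma^2g'(\mu)+i\pi v$, so that
$|\Re s_0-\mu|\le C\le10Cv$. Integrating \eqref{EH} from $\mu$ gives
\begin{equation}\label{EH1}
|vH'(s)+s-s_0|<v/10\qquad(s\in\Omega).
\end{equation}
By Rouch\'e's theorem, $H'$ has a zero $s_*$ with $|s_*-s_0|<v/10$. In
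particular, $y:=\Im s_*$ lies in $[3v,4v]$. By Taylor's theorem,
\begin{equation}\label{EH2}
H(s)=H(s_*)-\frac{(s-s_*)^2}{2v}(1+\eps(s)),\qquad
|\eps(s)|\le\eta\qquad(s\in\Omega).
\end{equation}

Step 2: the sums as integrals. Choose $x_\pm\in\Z+\frac12$ with
$Rv\le\pm(x_\pm-\Re s_*)\le Rv+1$. Our choice of $R$ ensures that
$\Omega$ contains the rectangle $[x_--2,x_++2]\times[-y,y]$. Let $\Gamma$
be the polygon with vertices $x_-$, $x_-+iy$, $x_++iy$ and $x_+$, in this
order. For a complex polynomial $P$, set
\[
J(P):=e^{-H(s_*)}\biggl(\int_\Gamma
\frac{P(s)e^{H(s)}}{1-e^{2\pi is}}\,\rd s
+\frac12\sum_{k\notin(x_-,x_+)}(-1)^kP(k)b_k^\alpha\biggr).
\]
If $P$ is real, apply the residue theorem to
$\pi P(s)e^{\alpha g(s)}/\sin\pi s$ on the rectangle bounded by $\Gamma$
and its reflection in $\R$. Since
$1/\sin\pi s=-2ie^{i\pi s}/(1-e^{2\pi is})$, this gives
\[
\sum_k(-1)^kP(k)b_k^\alpha=2\Re\bigl(e^{H(s_*)}J(P)\bigr).
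\]
If \eqref{Edouble} holds, then $J(1)$ and $J(s)$ are real multiples of
the same complex number. It therefore suffices to show that $J(1)\ne0$
and that $J(s)/J(1)$ is not real.

Step 3: the ends. If $s\in\Omega$, $0\le\Im s\le y$ and
$|\Re(s-s_*)|\ge Rv$, then \eqref{EH2} gives
\[
|e^{H(s)-H(s_*)}|\le e^{-R^2v/4}.
\]
This applies on the vertical sides of $\Gamma$, where
$|1-e^{2\pi is}|\ge1$. It also applies at the integer $k=x_++\frac12$,
where $|e^{H(k)}|=b_k^\alpha$. By \eqref{EH1}, we have $\Re H'\le-1$ on
$[k,k+1]$, so $b_{k+1}^\alpha\le e^{-1}b_k^\alpha$. By log-concavity, all
later terms decay at least as quickly. The same holds on the left. Hence
the vertical sides and the sum together contribute
\begin{equation}\label{Eends}
O\bigl((1+v)e^{-R^2v/4}\bigr)\text{ to }J(1)\quad\text{and}\quad
O\bigl(Rv(1+v)e^{-R^2v/4}\bigr)\text{ to }J(s-s_*),
\end{equation}
with absolute implied constants. These two quantities also bound the
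integrals of $e^{-t^2/2v}$ and $|t|e^{-t^2/2v}$, respectively, over
$|t|\ge Rv$.

Step 4: the main term. On the top side of $\Gamma$, write $s=s_*+t$ with
$t$ real. Since $y\ge3/10$,
\[
\Bigl|\frac1{1-e^{2\pi is}}-1\Bigr|\le\frac1{e^{3\pi/5}-1}<0.18.
\]
By \eqref{EH2} and \eqref{Eexp}, it follows that
\[
\Bigl|\frac{e^{H(s)-H(s_*)}}{1-e^{2\pi is}}-e^{-t^2/2v}\Bigr|
\le1.18\,e^{-(1-\eta)t^2/2v}-e^{-t^2/2v}.
\]
The integrals over $\R$ of the right-hand side against $1$ and $|t|$ are
\[
\sqrt{2\pi v}\,\bigl(1.18(1-\eta)^{-1/2}-1\bigr)\quad\text{and}\quad
2v\bigl(1.18(1-\eta)^{-1}-1\bigr).
\]
Moreover, $R(1+v)e^{-R^2v/4}\to0$ as $R\to\infty$, uniformly for
$v\ge1/10$. So we may choose $R$ to make the errors \eqref{Eends} small
compared with $\sqrt v$ and $v$, respectively, and then choose $\alpha_0$
to make $\eta$ small. This gives
\[
|J(1)-\sqrt{2\pi v}|\le\tfrac15\sqrt{2\pi v}\qquad\text{and}\qquad
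|J(s-s_*)|\le\tfrac25v.
\]
Thus $|J(1)|\ge\frac45\sqrt{\pi/5}>\frac25$, and so
$|J(s)/J(1)-s_*|<v$. Since $\Im s_*\ge3v$, the quotient $J(s)/J(1)$ is
not real.
\end{proof}

\section{Whitney's theorem at infinite order}\label{Sdense}

As in \cite[Section~6]{BGKP}, we smooth a sample of the kernel with
Gaussians. To avoid producing a kernel of finite rank, we first enlarge
the sample to an infinite $\TP$ matrix, using the familiar bordering
construction.

\begin{proof}[Proof of Theorem~\ref{Tdense}]
Fix $n$. Choose $\xi_1<\dots<\xi_L$ in $X$ so that each point of
$X\cap[-n,n]$ lies within $1/n$ of one of them, and choose
$\zeta_1<\dots<\zeta_N$ in $Y$ likewise. Continue both lists as strictly
increasing sequences in $\R$. By (P5), there is an $L\times N$ $\TP$
matrix $A$ with $|A_{ij}-K(\xi_i,\zeta_j)|\le1/n$. Take $\kappa>0$ so
large that
\[
LNe^{-3\kappa/n^2}\bigl(1+\max_{i\le L,\,j\le N}K(\xi_i,\zeta_j)\bigr)
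\le1/n.
\]

A column can be appended on the right of a $\TP$ matrix without losing
total positivity. Indeed, each new minor is an increasing affine function
of its lowest new entry, so we may choose the entries from top to bottom,
each sufficiently large. The column may then be multiplied by any
positive constant. Rows can be appended in the same way. We can therefore
extend $A$ to a $\TP$ matrix $(A_{ij})_{i,j\ge1}$ whose new entries have
sum at most $e^{-2\kappa/n^2}/n$. Let
\[
\varphi_i(x):=\frac{e^{-\kappa(x-\xi_i)^2}}
{\sum_{l\le L}e^{-\kappa(x-\xi_l)^2}},\qquad
\psi_j(y):=\frac{e^{-\kappa(y-\zeta_j)^2}}
{\sum_{l\le N}e^{-\kappa(y-\zeta_l)^2}},
\]
and let $K_n(x,y):=\sum_{i,j\ge1}\varphi_i(x)A_{ij}\psi_j(y)$. This
series converges absolutely. The Gaussian kernel is $\TP$, so $K_n$ is
too, by the Cauchy--Binet formula.

If $x\in X\cap[-n,n]$, then $\varphi_i(x)\le e^{\kappa/n^2}$ for all $i$,
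and $\varphi_i(x)\le e^{-3\kappa/n^2}$ when $|x-\xi_i|>2/n$. The same
holds for $\psi_j$. The weights $\varphi_i(x)\psi_j(y)$ with $i\le L$ and
$j\le N$ sum to~$1$. Hence, for any $t\in\R$ and any
$(x,y)\in(X\times Y)\cap[-n,n]^2$,
\[
|K_n(x,y)-t|\le\frac{3+|t|}n+
\max\{|K(\xi_i,\zeta_j)-t|:|x-\xi_i|\le2/n,\ |y-\zeta_j|\le2/n\},
\]
where the maximum is over $i\le L$ and $j\le N$. Taking $t$ to be the
value of $K$ at the given point of continuity completes the proof.
\end{proof}

\section{Concluding remarks}

\subsection{An open question}

Theorem~\ref{Tfinite} falls short of the following statement.

\begin{question}
Is $\cS=\{1\}\cup[2,\infty)$?
\end{question}

By Mal\'o's theorem, $\cS$ is closed under addition, so it would suffice
to treat $2<\alpha<3$. Our method does not reach this range. The saddle
point $s_*$ lies at height about $\pi\sigma^2/\alpha$, whereas
Lemma~\ref{Linterp} applies only within a small multiple of $\sigma^2$
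from the mean. The constant $\alpha_0$ is effective, but we have not
computed it, and the value given by our estimates would be very large. We
have also not considered the other class in
\cite[Question~12.1]{BGKP}, that of $\PF$ sequences given by the values
of a polynomial.

\subsection{Minimal test families}

If the test functions need not be $\TP$, then the proof of
Theorem~\ref{Tmain} uses only the $3\times3$ windows of $te^{-|x|}$ for
$t>0$, which also give monotonicity, and the $4\times4$ windows of the
single function $M$ from Lemma~\ref{Ltail}. By Theorem~\ref{Tfinite}, no
family of finitely supported $\PF$ sequences can play the same role, even
if minors of every size are tested.

\end{document}
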